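# Hyperbolic actions of polycyclic, finite-rank solvable, and metabelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the cobounded actions on hyperbolic spaces of all virtually solvable groups that have finite rank or are linear over a number field. This includes all polycyclic groups. The non-elementary actions correspond to invariant subspaces of explicit real and $p$-adic representations. For finitely generated metabelian groups we determine which characters are Busemann characters of non-elementary actions, and we prove a dichotomy. If the commutator subgroup has Krull dimension at most one, the actions are classified by closed submodules of explicit locally compact modules. Otherwise they admit no complete Borel invariant.

## 1. Introduction

Let $\mathcal H(G)$ be the poset of *hyperbolic structures* on a group $G$ [ABO]. Its elements are the cobounded isometric actions on geodesic hyperbolic spaces, up to coarsely equivariant quasi-isometry. If $G$ is amenable, every structure is trivial, lineal, or focal (also called quasi-parabolic).

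For a non-zero homomorphism $\chi:G\to\mathbb R$, let $\mathcal H_\chi(G)$ be the subposet of structures that fix a boundary point whose Busemann pseudocharacter is a positive multiple of $\chi$. Its least element is lineal and all its other elements are focal. For amenable $G$ the rest of $\mathcal H(G)$ is easy to describe (Proposition 2.5). The classification problem is therefore to compute each $\mathcal H_\chi(G)$.

### Previous results

Caprace, Cornulier, Monod and Tessera [CCMT] described regular focal actions by confining subsets. This led to the computation of $\mathcal H(G)$ for lamplighter groups [Bal], for $BS(1,k)$ [AR1], and for Anosov mapping tori $\mathbb Z^2\rtimes\mathbb Z$ [AR2].

Abbott, Balasubramanya and Rasmussen [ABR1] extended confining subsets to groups $H\rtimes\mathbb Z^n$. They computed $\mathcal H(G_k)$ for the generalized Baumslag–Solitar groups $G_k=\mathbb Z[1/k]\rtimes\mathbb Z^n$. In [ABR2] they treated ascending HNN extensions of $\mathbb Z^d$ by an expanding matrix that makes $\mathbb Z^d$ a cyclic module. They also posed three problems:

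1. Complete the classification for all expanding integer matrices.
2. Classify the hyperbolic actions of finitely generated metabelian groups with abelianization of rank greater than one.
3. Classify the hyperbolic actions of polycyclic groups.

More recently, Caplinger [Cap] studied groups acting geometrically and positively on horocyclic products. He showed that there are just two posets $\mathcal H_{\pm\chi}(G)$ and identified their largest elements, without computing the posets. Very large posets were known for particular groups such as $\mathbb Z\wr\mathbb Z$ [ABO, BFZ].

### New results

We solve Problems 1 and 3. We solve Problem 2 in Krull dimension at most one, and show that in higher dimension no classification by Borel invariants exists.

Call $(G,U)$ a *rational pair* if $U\lhd G$ is torsion-free nilpotent of finite rank and $G/U$ is virtually abelian. The extension need not split, and $G$ need not be finitely generated.

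Let $\mathfrak u$ be the rational Mal'cev Lie algebra of $U$. For $v\in\{\infty,2,3,5,\dots\}$, conjugation makes $\mathfrak u_v=\mathfrak u\otimes\mathbb Q_v$ a representation of $G$, where $\mathbb Q_\infty=\mathbb R$. Let $\mathfrak e_v$ be the smallest invariant subspace such that all eigenvalues of all elements of $G$ on $\mathfrak u_v/\mathfrak e_v$ have absolute value $1$.

**Definition.** A finite-dimensional $\mathbb Q_v$-representation $V$ of $G$ is *$\chi$-pure of exponent $s>0$* if:

- **(P1)** every subset of $G$ on which $\chi$ is bounded has bounded image in $\operatorname{End}(V)$;
- **(P2)** all eigenvalues of each $g\in G$ have absolute value $e^{-s\chi(g)}$.

It is *$\chi$-admissible* if it has an invariant filtration $V=V^1\supset\dots\supset V^{m+1}=0$ whose factors $V^i/V^{i+1}$ are $\chi$-pure of exponents $s_1<\dots<s_m$.

Indexing the filtration by exponents shows that admissibility passes to subrepresentations, quotients and finite direct sums. So every finite-dimensional representation has a largest $\chi$-admissible quotient. Let $\mathfrak n_v(\chi)$ be that of $\mathfrak e_v$. Write $\operatorname{Sub}_G(V)$ for the lattice of invariant subspaces of $V$.

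**Theorem A.** *For every rational pair $(G,U)$ and every non-zero $\chi:G\to\mathbb R$,*
$$\mathcal H_\chi(G)\;\cong\;\prod_v \operatorname{Sub}_G\big(\mathfrak n_v(\chi)\big)^{\mathrm{op}},$$
*and only finitely many factors are non-trivial.*

*Every focal structure is represented by an action on a millefeuille space in the sense of [CCMT]. This space is a homogeneous negatively curved manifold if the corresponding subspace is proper only for $v=\infty$. It is a locally finite tree if the subspace is proper only at primes.*

**Corollary B.** *Theorem A and Proposition 2.5 determine $\mathcal H(G)$ for every virtually solvable group $G$ that is linear over a number field or has finite Prüfer rank. In the second case, Theorem A is applied to the quotient of $G$ by its largest normal torsion subgroup.*

*If such a group is finitely generated, only finitely many rays $\mathbb R_{>0}\chi$ carry focal structures. If it is virtually polycyclic, then*
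$$\mathcal H_\chi(G)\cong\operatorname{Sub}_G(\mathfrak n_\infty(\chi))^{\mathrm{op}},$$
*and every structure is represented on a point, a line, or a homogeneous negatively curved manifold.*

Now let $G$ be finitely generated and metabelian. Put $A=[G,G]$, $Q=G/A$ and $R=\mathbb ZQ/\operatorname{Ann}(A)$. We write $\dim$ for Krull dimension.

**Theorem C.**

1. *$\mathcal H_\chi(G)$ contains a focal structure if and only if there are a field $F$ with an absolute value, a ring homomorphism $\theta:R\to F$, and $s>0$ such that $|\theta(q)|=e^{-s\chi(q)}$ for all $q\in Q$.*
2. *If $\dim R\le1$, then $\mathcal H_\chi(G)$ is anti-isomorphic to the lattice of closed submodules of the locally compact module $\mathcal M_\chi$ defined in §6.2.*
3. *If $\dim R\ge2$, then some $\mathcal H_\chi(G)$ contains focal structures $\mathsf H_x$, indexed by $x\in\prod_{i\ge1}\{0,\dots,i\}$, such that*
$$\mathsf H_x\preccurlyeq \mathsf H_y\iff \sup_i\,(x_i-y_i)<\infty .$$
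*In particular $\mathcal P(\mathbb N)/\mathrm{Fin}$ embeds in $\mathcal H(G)$. Moreover, no Borel function of generating sets, with values in a Polish space, is a complete invariant of focal structures.*

In part 1, the non-archimedean absolute values give the complement of the Bieri–Strebel invariant, up to sign conventions [BG]. The archimedean ones give the directions of the non-zero points of the complex amoeba of $R$; compare [EKL].

### Method and credits

We replace a focal action by an action by similarities on a complete metric space. The main step is to show that finite rank forces this space to be locally compact. We then identify it with a product of real and $p$-adic unipotent groups.

Section 2 recasts the correspondences of [CCMT] and [ABR1], with no splitting hypothesis, using visual metrics and the cone of Bonk and Schramm [BS]. The rounding argument in Lemma 3.2 is borrowed from symbolic coding by homoclinic points [ES]. The space $\mathfrak e_v$ is modelled on the exponential radical [Os]. The splitting in §4.3 is in the spirit of [BW]. The Borel viewpoint follows [OO], which treats actions of general type.

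We use the following known results.

**(F) Frink's lemma** [BuS, §2.2]. Let $\sigma\ge 0$ be symmetric, vanish exactly on the diagonal, and satisfy $\sigma(x,z)\le2\max(\sigma(x,y),\sigma(y,z))$. Then the infimum of $\sum\sigma(x_i,x_{i+1})$ over finite chains is a metric between $\sigma/4$ and $\sigma$.

**(M) Mal'cev theory** [Seg, Ch. 6; Rag, Ch. II]. A homomorphism from $U$ to a unipotent group over $\mathbb Q_v$ is induced by a unique Lie algebra homomorphism defined on $\mathfrak u_v$. If $\Gamma\le U$ is finitely generated and $\log\Gamma$ spans $\mathfrak u$, then $\log\Gamma$ lies between two $\mathbb Z$-lattices of $\mathfrak u$, and $\Gamma$ is cocompact in $\exp\mathfrak u_\infty$.

**(C) Contraction groups** [Sie; GW, Theorem B; Wa, Theorem 3.5]. Let a locally compact group have an automorphism $a$ with $a^n(x)\to1$ for all $x$. Then it is a direct product $N_\infty\times N_{p_1}\times\dots\times N_{p_m}\times T$ of closed $a$-stable subgroups. Here $N_v$ is a unipotent group over $\mathbb Q_v$, and $T$ is a totally disconnected torsion group.

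## 2. Actions by similarities

A set $B\subset G$ is *bounded* for a structure if $Bx$ is bounded in a representing action. We have $\mathsf H'\preccurlyeq\mathsf H$ exactly when every $\mathsf H$-bounded set is $\mathsf H'$-bounded. So a structure is determined by its bounded sets.

Our Busemann pseudocharacter $\beta$ at a fixed point $\xi$ is positive on loxodromics with repelling point $\xi$. It is conjugation invariant and satisfies $|\beta(g)|\le d(x,gx)$. If the action is lineal, then $d(x,gx)=|\beta(g)|+O(1)$.

Fix any group $G$, a non-zero $\chi$, and $\alpha\in G$ with $\chi(\alpha)>0$.

**Lemma 2.1.** *Let $\alpha$ be loxodromic for $\mathsf H\in\mathcal H(G)$. Suppose there is an $\mathsf H$-bounded set $S$ such that every $g$ with $|\chi(g)|\le\chi(\alpha)$ satisfies $\alpha^ng\alpha^{-n}\in S$ for all large $n$. Then $\mathsf H\in\mathcal H_\chi(G)$.*

*Proof.* For such $g$, the distance $d(g\alpha^{-n}x,\alpha^{-n}x)$ stays bounded as $n\to\infty$. These elements generate $G$, so $G$ fixes the repelling point of $\alpha$. The associated $\beta$ is uniformly bounded on these elements, by conjugation invariance. Every element of $G$ is one of them times a power of $\alpha$. Hence the pseudocharacter $\beta-\frac{\beta(\alpha)}{\chi(\alpha)}\chi$ is bounded, and so it is zero. ∎

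A *$\chi$-space* is a non-empty complete metric space $Y$ with a $G$-action such that, for some $s>0$,
$$d(gy,gy')=e^{-s\chi(g)}d(y,y').$$
We write $\lambda=e^{-s\chi(\alpha)}<1$, and $o$ for the unique fixed point of $\alpha$. Every non-empty closed invariant subset contains $o$. Call $Y$ *minimal* if $Go$ is dense.

Call $B\subset G$ *$Y$-bounded* if $\chi(B)$ and $Bo$ are bounded. This notion is unchanged if $o$ is replaced by any other point.

**Proposition 2.2.**

(a) *For every $\chi$-space $Y$ there is a structure $\mathsf H(Y)\in\mathcal H_\chi(G)$ whose bounded sets are the $Y$-bounded sets. It is lineal if $G$ fixes $o$, and focal otherwise.*

(b) *Every element of $\mathcal H_\chi(G)$ equals $\mathsf H(Y)$ for some minimal $Y$.*

(c) *For minimal $Y,Y'$, we have $\mathsf H(Y')\preccurlyeq\mathsf H(Y)$ if and only if there is a continuous equivariant map $Y\to Y'$.*

*Proof.* (a) For points $p_i=(y_i,h_i)$ of $Y\times(0,\infty)$ put
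$$\delta_{ij}=d(y_i,y_j)+\max(h_i,h_j),\qquad \rho(p_i,p_j)=2\log\frac{\delta_{ij}}{\sqrt{h_ih_j}} .$$
We have $\delta_{13}\le\delta_{12}+\delta_{23}-h_2\le\delta_{12}\delta_{23}/h_2$, so $\rho$ is a metric.

If $\delta_{13}$ is the least of $\delta_{13},\delta_{14},\delta_{23},\delta_{24}$, then $\delta_{12}\delta_{34}\le4\delta_{23}\delta_{14}$. So $\rho$ satisfies Gromov's four-point condition. Hence this cone embeds isometrically in a geodesic hyperbolic space [BS, Theorem 4.1]. The group $G$ acts isometrically on the cone by $g(y,h)=(gy,e^{-s\chi(g)}h)$.

Put $x=(o,1)$. A set $B$ is $Y$-bounded exactly when $Bx$ is bounded. Consider the bounded set
$$S=\{g:\ |\chi(g)|\le\chi(\alpha),\ d(o,go)\le1\}.\tag{1}$$
Given $g$, put $h=e^{-s\chi(g)}$, $\tau=s\chi(\alpha)$, and
$$m=\lceil\tau^{-1}\log\max(1,h,d(o,go))\rceil,\qquad n=\lfloor m-\tau^{-1}\log h\rfloor\ge0 .$$
Then $\alpha^mg\alpha^{-n}\in S$, so $\|g\|_S\le m+n+1\le3+\tau^{-1}\rho(x,gx)$. Thus $S$ generates $G$, and its Cayley graph embeds quasi-isometrically in the cone. The Cayley graph is therefore hyperbolic and has the required bounded sets. By Lemma 2.1 its structure lies in $\mathcal H_\chi(G)$.

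If $G$ fixes $o$, then $Gx$ lies in a line. Conversely, suppose the structure is lineal. Then $\{\alpha^{-n}g\alpha^n\}_{n}$ is bounded for each $g$. So $\lambda^{-n}d(o,go)$ is bounded, and $go=o$.

(b) Let $X$ represent the structure, with fixed point $\xi$ and Busemann character $\beta$. Let $b$ be a Busemann function at $\xi$, and put
$$(y|y')=\tfrac12\big(b(y)+b(y')-d_X(y,y')\big).$$
Up to uniformly bounded errors we have $b(gy)=b(y)+\beta(g)$ and $(y|y'')\ge\min((y|y'),(y'|y''))$; see [BuS, Ch. 3].

For small $\varepsilon>0$, (F) gives a metric $d_0$ on the set $X$ that is comparable to $e^{-\varepsilon(y|y')}$ for $y\ne y'$. The metric
$$d(y,y')=\sup_{g\in G}e^{\varepsilon\beta(g)}d_0(gy,gy')$$
is comparable to $d_0$, and its completion is a $\chi$-space.

If $gx\ne x$, then $d(x,gx)$ is comparable to $\exp\frac\varepsilon2(d_X(x,gx)-\beta(g))$. So this $\chi$-space has the same bounded subsets of $G$ as $X$. Now take $Y=\overline{Go}$.

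(c) A continuous equivariant map sends $o$ to $o'$ and is bounded on a small ball about $o$. By $\alpha$-equivariance it is bounded on every ball. This gives domination.

Conversely, assume domination, and let $d(go,g'o)\le\lambda^n$ with $n\in\mathbb Z$. Multiply $g$ and $g'$ on the right by powers of $\alpha$ so that their $\chi$-values lie in $[n\chi(\alpha),(n+1)\chi(\alpha))$. Then $k=g^{-1}g'$ satisfies $|\chi(k)|\le\chi(\alpha)$ and $d(o,ko)\le\lambda^{-1}$. Hence $d'(o',ko')\le C$ for a uniform constant $C$, and $d'(go',g'o')\le C\lambda'^{\,n}$. So $go\mapsto go'$ is well defined and uniformly continuous, and it extends to $Y$. ∎

**Lemma 2.3.** *Let $Y$ be minimal, and let $W\le\operatorname{Isom}(Y)$ be normalized by $G$. If $Wo$ is bounded, then $W=1$.*

*Proof.* The bounded set $Wo$ satisfies $\alpha Wo=Wo$, so it equals $\{o\}$. Then $W$ fixes the dense set $Go$ pointwise. ∎

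**Lemma 2.4.** *Let $U\lhd G$ satisfy $\chi(U)=0$, and suppose $\alpha$ is central modulo $U$. Let $Y,Y'$ be minimal. Then $Uo$ is dense in $Y$. Moreover, $\mathsf H(Y')\preccurlyeq\mathsf H(Y)$ if and only if every $Y$-bounded subset of $U$ is $Y'$-bounded.*

*Proof.* Put $c(g)=g\alpha g^{-1}\alpha^{-1}\in U$. The contraction $g\alpha g^{-1}=c(g)\alpha$ preserves $\overline{Uo}$. So its fixed point $go$ lies in $\overline{Uo}$, which proves density.

Also $d(go,c(g)o)=\lambda\,d(go,o)$, whence
$$(1-\lambda)\,d(o,go)\le d(o,c(g)o)\le(1+\lambda)\,d(o,go).\tag{2}$$
So $B$ is $Y$-bounded exactly when $\chi(B)$ is bounded and $c(B)\subset U$ is $Y$-bounded. The same holds for $Y'$. ∎

The next statement assembles $\mathcal H(G)$ from its pieces; compare [ABO, §4].

**Proposition 2.5.** *Let $G$ be amenable.*

(a) *Each focal structure lies in $\mathcal H_\chi(G)$ for exactly one ray $\mathbb R_{>0}\chi$. Any non-trivial structure below an element of $\mathcal H_\chi(G)$ lies in $\mathcal H_\chi(G)$.*

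(b) *Lineal structures are minimal among non-trivial structures. They correspond bijectively to the homomorphisms $G\to\operatorname{Isom}(\mathbb R)$ with unbounded orbits, up to affine conjugacy. Translation by $\chi$ gives the least element of $\mathcal H_\chi(G)$ and of $\mathcal H_{-\chi}(G)$.*

*Proof.* (a) A focal action has a unique fixed point at infinity, and pseudocharacters of amenable groups are homomorphisms. This gives the first claim.

Let $\mathsf H'\preccurlyeq\mathsf H(Y)$ be non-trivial. It has a loxodromic element, which is also loxodromic for $\mathsf H(Y)$. Take $\alpha$ to be this element or its inverse, and apply Lemma 2.1 to $\mathsf H'$ and the set (1).

(b) The last assertion is Proposition 2.2(c) with $Y'$ a point.

Given a lineal structure, let $G^+$ be the subgroup fixing both ends, and let $\beta:G^+\to\mathbb R$ be the Busemann character of one end. The restriction of the structure to $G^+$ is the least element of $\mathcal H_\beta(G^+)$. By (a), any non-trivial smaller structure has the same bounded subsets of $G^+$, and hence of $G$. This proves minimality.

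If $r\in G\setminus G^+$, then $\beta(rgr^{-1})=-\beta(g)$, and so $\beta(r^2)=0$. Let $G^+$ act on $\mathbb R$ by translation by $\beta$, and let $r$ act by $-1$. This action has the given bounded sets.

Finally, suppose two such actions on $\mathbb R$ have the same bounded sets. On a finite-index normal subgroup they are translations by proportional characters. Rescale so that these characters agree. The linear parts then agree, since they are determined by the effect of conjugation on this character. The translation cocycles differ by a cocycle of a finite group, which is a coboundary. So the actions are affinely conjugate. ∎

## 3. Two lemmas

**Lemma 3.1.** *Let $N$ be a locally compact group, and let $\ell:G\to\operatorname{Aut}(N)$ be a homomorphism satisfying:*

$(\dagger)$ *for every compact $\Omega\subset N$ and every identity neighbourhood $O$, we have $\ell(g)\Omega\subset O$ whenever $\chi(g)$ is large enough.*

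*Then, for some $s>0$, the group $N$ has a proper compatible left-invariant metric that each $\ell(g)$ scales by $e^{-s\chi(g)}$.*

*Proof.* Fix a compact symmetric identity neighbourhood $O$. Put
$$t(x)=\inf\{T:\ \ell(g)x\in O\text{ whenever }\chi(g)>T\}\in[-\infty,\infty).$$
Then $t(x^{-1})=t(x)$ and $t(\ell(g)x)=t(x)-\chi(g)$. Choose $h$ with $\chi(h)>0$ and $\ell(h)(O^2)\subset O$. Then $t(xy)\le\max(t(x),t(y))+\chi(h)$.

We also have $\{t<0\}\subset O\subset\{t\le C\}$ for some $C$, and the sets $\ell(\alpha^n)O$ form a neighbourhood base at $1$. In particular $t(x)=-\infty$ only for $x=1$.

Choose $s$ with $e^{s\chi(h)}\le2$, and apply (F) to $e^{st(x^{-1}y)}$. The chain metric is left invariant and is scaled as required. Its balls about $1$ are comparable to the compact sets $\ell(\alpha^n)O$, $n\in\mathbb Z$. So it is proper and compatible. ∎

Let $t$ be an automorphism of a group $U$. Consider functions $|\cdot|:U\to[0,\infty)$ such that, for some $\lambda\in(0,1)$,
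$$|uw|\le|u|+|w|,\qquad|u^{-1}|=|u|,\qquad|t(u)|=\lambda|u|.$$
Call $(U,t)$ *tame* if, for every such function, balls are totally bounded for the pseudometric $|u^{-1}w|$.

**Lemma 3.2.** *The pair $(U,t)$ is tame in each of the following cases.*

(a) *Every element of $U$ is $t$-periodic.*

(b) *There is a $t$-stable normal subgroup $Z$ such that $Z$ and $U/Z$ are tame.*

(c) *$U$ is a finitely generated $\mathbb Z[t^{\pm1}]$-module killed by a non-zero polynomial $f\in\mathbb Z[t]$.*

(d) *$U$ is torsion-free nilpotent of finite rank.*

*Proof.* (a) The function vanishes identically.

(b) Give $U/Z$ the function $\inf_{z\in Z}|uz|$. Given $r,\varepsilon>0$, there are finitely many $u_i$ such that each $u$ with $|u|\le r$ satisfies $|u^{-1}u_iz|<\varepsilon$ for some $i$ and some $z\in Z$. Such a $z$ has $|z|\le r+\varepsilon+\max_i|u_i|$. So it is within $\varepsilon$ of one of finitely many $z_j\in Z$. The products $u_iz_j$ form a $2\varepsilon$-net for the ball.

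(c) By (b) we may assume that $U$ is generated by one element $a$. Work additively in the Hausdorff completion $\widehat U$. If $c=\sum c_nt^n\in\mathbb Z((t))$ has polynomially growing coefficients, then $ca=\sum c_nt^na$ converges, and $(fc)a=0$.

Let $C$ be the sum of the absolute values of the coefficients of $f$. The set
$$\Omega=\{ca:\ c\in\mathbb Z[[t]],\ |c_n|\le C\text{ for all }n\}$$
is compact and symmetric, contains $a$, and satisfies $t\Omega\subset\Omega$.

*Claim 1: $\Omega+\Omega\subset t^{-k}\Omega$ for some $k\ge0$.*

Expand $1/f(z)=\sum_{n\in\mathbb Z}w_nz^n$ on a zero-free annulus $r<|z|<1$. By partial fractions, the real numbers $w_n$ decay exponentially as $n\to-\infty$ and grow at most polynomially as $n\to+\infty$.

Let $c\in\mathbb Z[[t]]$ satisfy $|c_n|\le2C$. Put $h_n=\sum_{j\ge0}c_jw_{n-j}$ and $h=\sum h_nt^n$. Then $fh=c$ and $|h_n|\le2C\sum_{i\le n}|w_i|$. So $h_n$ grows at most polynomially, and $|h_n|<\frac12$ for $n<-k$, where $k\ge 0$ does not depend on $c$.

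Let $q_n$ be an integer nearest to $h_n$, and put $q=\sum q_nt^n\in t^{-k}\mathbb Z[[t]]$. Then $c-fq=f(h-q)$ lies in $t^{-k}\mathbb Z[[t]]$ and has coefficients bounded by $C$. Thus $ca=(c-fq)a\in t^{-k}\Omega$.

*Claim 2: there is $\varepsilon>0$ such that $|y|\ge\varepsilon$ for all $y\in\Omega\setminus t\Omega$.*

Otherwise there are $y_i=c^{(i)}a\in\Omega\setminus t\Omega$ tending to $0$. Pass to a subsequence along which $c^{(i)}$ converges coefficientwise to some $c$. Then $ca=0$. For large $i$ we get
$$y_i=(c^{(i)}-c)a\in t^{k+1}(\Omega+\Omega)\subset t\Omega,$$
which is a contradiction.

By Claim 1, $\bigcup_nt^{-n}\Omega$ is a submodule, so it contains the image of $U$. Suppose an element $x$ of this union is not in $t^{-n}\Omega$. Then $t^mx\in\Omega\setminus t\Omega$ for some $m>n$, so $|x|>\lambda^{-n}\varepsilon$. Thus each ball of $U$ maps into a compact set $t^{-n}\Omega$.

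(d) The upper central factors of $U$ are torsion-free. So by (b) we may assume $\mathbb Z^d\le U\le\mathbb Q^d$ and $t\in GL_d(\mathbb Q)$. The submodule $Z$ generated by $\mathbb Z^d$ is tame, by (c) and the Cayley–Hamilton theorem. The quotient $U/Z$ is a torsion abelian group of finite rank, so it has finitely many elements of each order. It is therefore tame by (a). Now apply (b). ∎

## 4. Proof of Theorem A

### 4.1. Reductions

Suppose first that $\chi(u)\ne0$ for some $u\in U$. Since $u$ acts unipotently on $\mathfrak u$, every $\mathfrak n_v(\chi)$ is zero. In any $\chi$-space, $\langle u\rangle$ has a unique fixed point. As $\langle u\rangle$ is subnormal in $G$, all of $G$ fixes this point. So both sides of the isomorphism in Theorem A are singletons.

Assume from now on that $\chi(U)=0$. In a finite-index abelian normal subgroup of $G/U$, take an element on which $\chi$ is positive. The product of its conjugates is central. We may therefore choose $\alpha$ central modulo $U$, so that Lemma 2.4 applies.

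For a representation $V$ over $\mathbb Q_v$, write $V=\bigoplus_rV[r]$, where $V[r]$ is the part on which the eigenvalues of $\alpha$ have absolute value $r$. In a Lie algebra, the bracket of $V[r]$ and $V[r']$ lies in $V[rr']$.

For all but finitely many primes $p$, the matrix of $\alpha$ on $\mathfrak u$ lies in $GL_d(\mathbb Z_p)$. For those primes $\mathfrak n_p(\chi)=0$.

Let $\mathcal K$ be the set of families $\mathfrak k=(\mathfrak k_v)$ of invariant subspaces $\mathfrak k_v\subset\mathfrak e_v$ such that each $\mathfrak e_v/\mathfrak k_v$ is $\chi$-admissible. Thus $\mathcal K\cong\prod_v\operatorname{Sub}_G(\mathfrak n_v(\chi))$.

Invariant subspaces of $\mathfrak u_v$ are ideals, because $\operatorname{ad}\log u=\log\operatorname{Ad}u$ and $\log U$ spans. Put $U_v=\exp\mathfrak u_v$, and define the subgroup
$$W_v(\mathfrak k)=\exp\big(\mathfrak k_v+\mathfrak u_v[1]\big).$$

### 4.2. Construction of the actions

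**Proposition 4.1.** *For $\mathfrak k\in\mathcal K$, the action of $U$ on $Y_{\mathfrak k}=\prod_vU_v/W_v(\mathfrak k)$ extends to $G$. For a suitable proper compatible metric, $Y_{\mathfrak k}$ is a minimal $\chi$-space whose point $o$ is the identity coset.*

*Proof.* Fix $v$. Put $\bar{\mathfrak u}=\mathfrak u_v/\mathfrak k_v$ and $\mathfrak n=\mathfrak e_v/\mathfrak k_v$. The eigenvalues of $\alpha$ have absolute value less than $1$ on $\mathfrak n$, and equal to $1$ on $\bar{\mathfrak u}/\mathfrak n$. Hence
$$\bar U=\exp\bar{\mathfrak u}=N_v\rtimes M,\qquad N_v=\exp\mathfrak n,\quad M=\exp\bar{\mathfrak u}[1].$$

*Extending the action.* Form the group
$$L=(\bar U\rtimes G)\big/\{(\bar u^{-1},u):u\in U\}.$$
It receives a homomorphism from $G$. It contains $\bar U$ and $N_v$ as normal subgroups, and $L/\bar U=G/U$. Let
$$P=\{g\in L:\ g\alpha g^{-1}\in M\alpha\}.$$

The group $M$ preserves each $\bar{\mathfrak u}[r]$, acts on it unipotently, and is normalized by $\alpha$. So for $m\in M$, the elements $m\alpha$ and $\alpha$ have the same eigenvalues on $\bar{\mathfrak u}[r]$. They therefore define the same decomposition of $\bar{\mathfrak u}$. It follows that each $g\in P$ preserves every $\bar{\mathfrak u}[r]$, and so normalizes $M$. Thus $P$ is the normalizer of the coset $M\alpha$. In particular it is a subgroup containing $M$ and $\alpha$.

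If $\gamma$ is a contracting automorphism of $N_v$, the map $n\mapsto n\gamma(n)^{-1}$ is bijective. This follows by induction along the lower central series, since $1-\gamma$ is invertible on each factor.

For $g\in L$, write $g\alpha g^{-1}=nm\alpha$ with $n\in N_v$ and $m\in M$. Taking $\gamma$ to be conjugation by $m\alpha$, we find $n_1\in N_v$ with $nm\alpha=n_1(m\alpha)n_1^{-1}$. So $n_1^{-1}g\in P$. Taking $\gamma$ to be conjugation by $\alpha$ shows that $N_v\cap P=1$. Hence $L=N_v\rtimes P$.

Now $G$ acts on $L/P=N_v=U_v/W_v(\mathfrak k)$ by affine maps $x\mapsto n_g\cdot\ell(g)x$. This extends the action of $U$, and $\alpha$ fixes the identity.

*The metric.* The linear part $\ell(g)$ preserves each $\mathfrak n[r]$. The admissible filtration of $\mathfrak n$ must consist of the subspaces $\bigoplus_{r'\le r}\mathfrak n[r']$, and $N_v$ acts trivially on its factors. So the representation $\ell$ on $\mathfrak n[r]$ is isomorphic to a pure factor, and it satisfies (P1).

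Since $\alpha$ contracts, $(\dagger)$ holds for $N=\prod_vN_v$. Lemma 3.1 makes $Y_{\mathfrak k}=N$ a proper $\chi$-space.

*Minimality.* Write $Y_{\mathfrak k}=N_\infty\times N_f$. Let $U_f$ be the product of the $U_p$ over the finitely many primes with $N_p\ne1$. Choose $\Gamma\le U$ as in (M). The closure of a $\mathbb Z$-lattice in $\prod_p\mathfrak u_p$ is compact and open. So the closure $\Gamma_f$ of $\Gamma$ in $U_f$ is a compact open subgroup.

The closure of $U$ in $U_f$ is then the open subgroup $U\Gamma_f$, and it is $\alpha$-stable. The orbit of the identity of $N_f$ under this subgroup is open and $\alpha$-stable, so it is all of $N_f$.

Given $y\in Y_{\mathfrak k}$, use an element of $U$ to move its $N_f$-coordinate into $\Gamma_fo$. Then use an element of $\Gamma$ to move its real coordinate into a fixed compact set. The second move preserves $\Gamma_fo$. So $Uo$ is $r$-dense for some $r$. Being $\alpha$-stable, it is $\lambda^nr$-dense for every $n$, and hence dense. ∎

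**Proposition 4.2.** *We have $\mathsf H(Y_{\mathfrak k'})\preccurlyeq\mathsf H(Y_{\mathfrak k})$ if and only if $\mathfrak k_v\subset\mathfrak k'_v$ for all $v$.*

*Proof.* If the inclusions hold, the projection $Y_{\mathfrak k}\to Y_{\mathfrak k'}$ is continuous and $U$-equivariant. It preserves bounded sets because the metrics are proper. Lemma 2.4 gives domination.

Conversely, let $f:Y_{\mathfrak k}\to Y_{\mathfrak k'}$ be the map from Proposition 2.2(c). Put $\mathfrak k''=\mathfrak k\cap\mathfrak k'\in\mathcal K$, and let $\pi,\pi'$ be the projections from $Y_{\mathfrak k''}$ to $Y_{\mathfrak k},Y_{\mathfrak k'}$. The maps $f\pi$ and $\pi'$ agree on the dense $U$-orbit of the base point, so they are equal.

Under the identification $Y_{\mathfrak k}=\prod\exp(\mathfrak e_v/\mathfrak k_v)$, the maps $\pi$ and $\pi'$ are the quotient homomorphisms. Hence $\ker\pi\subset\ker\pi'$, which gives $\mathfrak k_v\subset\mathfrak k_v'$. ∎

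### 4.3. There are no other actions

**Proposition 4.3.** *For every minimal $\chi$-space $Y$ there is $\mathfrak k\in\mathcal K$ with $\mathsf H(Y)=\mathsf H(Y_{\mathfrak k})$.*

*Proof.* **Step 1: local compactness.** Apply Lemma 3.2(d) to the function $|u|=d(o,uo)$ and to conjugation by $\alpha$. Since $Uo$ is dense and $Y$ is complete, $Y$ is proper. So $\operatorname{Isom}(Y)$ is locally compact and acts properly.

Let $\Lambda$ be the closure of the image of $U$ in $\operatorname{Isom}(Y)$. It is nilpotent and normalized by $G$. The orbit $\Lambda o$ is closed and dense, so $\Lambda$ is transitive. Let $K$ be the stabilizer of $o$ in $\Lambda$, which is compact. Put $a(x)=\alpha x\alpha^{-1}$.

The sets $\Lambda_\varepsilon=\{x\in\Lambda:d(o,xo)\le\varepsilon\}$ are compact, decrease to $K$, and satisfy $a(\Lambda_\varepsilon)=\Lambda_{\lambda\varepsilon}$. Every neighbourhood of $K$ contains one of them.

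**Step 2: compact subgroups of $\Lambda$ are profinite and topologically finitely generated.** By the solution of Hilbert's fifth problem, the identity component $\Lambda^0$ has a largest compact normal subgroup, and the quotient by it is a Lie group. That subgroup is trivial by Lemma 2.3. So $\Lambda^0$ is a simply connected nilpotent Lie group, and has no non-trivial compact subgroup.

Every compact subgroup of $\Lambda$ therefore embeds in a compact open subgroup of $\Lambda/\Lambda^0$. Since $U$ is dense, the finite continuous quotients of the latter are sections of $U$. Their subgroups can be generated by a number of elements bounded by the rank of $U$. The claim follows.

**Step 3: there is a continuous $a$-equivariant homomorphism $\Lambda\to K$ that is the identity on $K$.** By Step 2, the open characteristic subgroups $K'$ of $K$ form a neighbourhood base in $K$. Fix one. Choose an open symmetric identity neighbourhood $O\subset\Lambda$ that is invariant under conjugation by $K$ and satisfies $O^3\cap K\subset K'$.

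The formula $\phi(kx)=kK'$, for $k\in K$ and $x\in O$, defines a locally constant map $KO\to K/K'$. It satisfies $\phi(yy')=\phi(y)\phi(y')$ whenever $y,y',yy'\in KO$. It commutes with $a$ on $K(O\cap a^{-1}O)$, and hence on some $\Lambda_\varepsilon$.

So for $y\in\Lambda$, the value $a^{-n}\phi(a^ny)$ is independent of $n$ once $a^ny\in\Lambda_\varepsilon$. This defines a continuous equivariant homomorphism $\Lambda\to K/K'$ extending the quotient map of $K$.

Any two such homomorphisms agree near $K$, and hence everywhere by equivariance. They are therefore compatible as $K'$ varies. Their inverse limit is the required map.

**Step 4: the action is affine.** Let $N$ be the kernel of this map. Then $\Lambda=N\rtimes K$, and the orbit map $N\to Y$ is a proper continuous bijection, hence a homeomorphism. So $a$ contracts $N$.

By (C), $N=\prod_vN_v\times T$, with finitely many non-trivial factors. A compact open subgroup of $T$ is nilpotent, torsion and topologically finitely generated, so it is finite. Thus $T$ is discrete. Since $a$ contracts it, $T=1$.

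Now $N$ is divisible and $K$ is residually finite. So $N$ is the largest divisible subgroup of $\Lambda$, and $G$ normalizes it. Every topological automorphism of $N$ preserves the factors $N_\infty=N^0$ and $N_p=\{x:x^{p^n}\to1\}$, and is linear on each Lie algebra $\mathfrak n_v$.

Hence $\Lambda$ and $G$ act on $Y=N$ by affine maps $g=n_g\ell(g)$. These actions are products of homomorphisms $\varphi_v$ to the groups $N_v\rtimes\operatorname{Aut}(\mathfrak n_v)$.

**Step 5: each $\mathfrak n_v$ is $\chi$-admissible under conjugation by $G$.** The map $\ell(g)$ fixes $o$ and scales the proper metric by $e^{-s\chi(g)}$. So $\ell$ satisfies (P1) on $\mathfrak n_v$.

In particular $\{\alpha^n\ell(g)\alpha^{-n}:n\in\mathbb Z\}$ is bounded. So $\|\alpha^n\ell(g)x\|\le C_g\|\alpha^nx\|$ for all $n\in\mathbb Z$ and $x\in\mathfrak n_v$. Comparing growth rates as $n\to\pm\infty$ shows that $\ell(g)$ preserves each $\mathfrak n_v[r]$.

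Conjugation by $g$ acts on $\mathfrak n_v$ as $\operatorname{Ad}(n_g)\ell(g)$. It therefore preserves the filtration $\bigoplus_{r'\le r}\mathfrak n_v[r']$, and acts on the factors as $\ell(g)$. These factors satisfy (P1). They satisfy (P2) for the element $\alpha$, with exponent $-\log r/\chi(\alpha)>0$.

For general $g$, write $g^n=\alpha^kb$ with $\chi(b)$ bounded independently of $n\in\mathbb Z$. The spectral radius formula for $g$ and $g^{-1}$ then gives (P2).

**Step 6: $\mathfrak n_v$ is a quotient of $\mathfrak e_v$.** We have $\varphi_v(\Lambda)=N_v\rtimes K_v$ with $K_v\le\operatorname{Aut}(\mathfrak n_v)$ compact. This group is nilpotent, so $K_v$ consists of unipotent maps. By Kolchin's theorem it is unitriangular in some basis.

Let $\mathfrak c_v$ be the span of $\log K_v$. It is stable under $\operatorname{ad}\log k=\log\operatorname{Ad}k$ for $k\in K_v$, so it is a Lie algebra. The group $J_v=N_v\rtimes\exp\mathfrak c_v$ is unipotent and is normalized by $\varphi_v(G)$.

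By (M), $\varphi_v|_U$ induces a $G$-equivariant Lie homomorphism
$$\psi_v:\mathfrak u_v\to\mathfrak j_v=\mathfrak n_v\rtimes\mathfrak c_v .$$
The closed group $\exp\psi_v(\mathfrak u_v)$ contains $\varphi_v(U)$, and hence $\varphi_v(\Lambda)$. So $\psi_v$ is onto.

On $\mathfrak j_v/\mathfrak n_v\cong\mathfrak c_v$, the group $G$ preserves the compact spanning set $\log K_v$. So all eigenvalues there have absolute value $1$, and $\psi_v(\mathfrak e_v)\subset\mathfrak n_v$. The quotient $\mathfrak n_v/\psi_v(\mathfrak e_v)$ is contracted by $\alpha$ and is a subquotient of $\mathfrak u_v/\mathfrak e_v$. So it is zero.

Put $\mathfrak k_v=\mathfrak e_v\cap\ker\psi_v$. Then $\mathfrak e_v/\mathfrak k_v\cong\mathfrak n_v$, so $\mathfrak k\in\mathcal K$ by Step 5.

Through $\psi_v$, the group $U_v$ acts transitively on $N_v$. The stabilizer of the identity has Lie algebra $\psi_v^{-1}(\mathfrak c_v)$. Modulo $\mathfrak k_v$, this is an $\alpha$-invariant complement to $\mathfrak e_v/\mathfrak k_v$. So it equals $\mathfrak k_v+\mathfrak u_v[1]$.

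We have thus found a base-point preserving $U$-equivariant homeomorphism $Y_{\mathfrak k}\to Y$. Both metrics are proper, so the bounded subsets of $U$ agree. Lemma 2.4 finishes the proof. ∎

Propositions 2.2 and 4.1–4.3 give the isomorphism in Theorem A.

### 4.4. Geometric models

Suppose $Y_{\mathfrak k}=N$ is not a point. Let $\bar G$ be the closure of the image of $G$ in the locally compact group $\prod_vN_v\rtimes\operatorname{Aut}(\mathfrak n_v)$. It is virtually solvable and acts on $N$ by similarities. The similarity ratio extends $\chi$ continuously to $\bar G$.

The set (1), formed in $\bar G$, is a compact identity neighbourhood by (P1). By Proposition 2.2(a), $\bar G$ is an amenable non-elementary hyperbolic locally compact group.

By [CCMT, Theorem B and §7], every such group acts continuously, properly and cocompactly on a millefeuille space $X$. This is a fibre product of a homogeneous negatively curved manifold and a locally finite regular tree, where either factor may degenerate to a line. The action of $G$ on $X$ is cobounded and has the bounded sets of $\mathsf H(Y_{\mathfrak k})$.

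The space $X$ is equivariantly quasi-isometric to the cone over $N$ from Proposition 2.2. So its boundary, with the fixed point removed, is homeomorphic to $N$. Hence the tree factor is a line when $N$ is connected, and the manifold factor is a line when $N$ is totally disconnected. This completes the proof of Theorem A. ∎

## 5. Proof of Corollary B, and examples

Let $G$ be virtually solvable and linear over a number field. By restriction of scalars, $G\le GL_d(\mathbb Q)$. By the Lie–Kolchin theorem, a finite-index normal subgroup is triangularizable over $\overline{\mathbb Q}$. Its unipotent elements form a subgroup $U$ such that $(G,U)$ is a rational pair.

Now let $G$ be virtually solvable of finite Prüfer rank, with largest normal torsion subgroup $\tau(G)$. By Mal'cev's structure theorem [LR, §5.2], $G/\tau(G)$ has a torsion-free nilpotent normal subgroup with virtually abelian quotient. So it is part of a rational pair.

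We claim that $\tau(G)$ acts trivially on every minimal $\chi$-space. Otherwise its image is a non-trivial virtually solvable torsion group of finite rank. Such a group has a non-trivial finite characteristic subgroup. Indeed, either it is finite, or we take the elements of order dividing a suitable prime in the last non-trivial derived subgroup of its solvable radical. This contradicts Lemma 2.3. By Proposition 2.2, $\mathcal H_\chi(G)\cong\mathcal H_\chi(G/\tau(G))$.

If $\mathfrak n_v(\chi)\ne0$, then $\chi$ is a positive multiple of $-\log|\det|_v$ on some composition factor of $\mathfrak u_v$. So each $v$ contributes finitely many rays. If $G$ is finitely generated, it acts on $\mathfrak u$ through some $GL_d(\mathbb Z[1/m])$, so $\mathfrak e_p=0$ for $p\nmid m$.

If $G$ is virtually polycyclic, then $U$ is finitely generated. The $\mathbb Z$-span of $\log U$ is then an invariant lattice, so $\mathfrak e_p=0$ for every prime $p$. ∎

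**Example 5.1 (Problem 1).** Let $\gamma\in GL_d(\mathbb Q)$ be arbitrary, and let $G=\big(\sum_{n\in\mathbb Z}\gamma^n\mathbb Z^d\big)\rtimes_\gamma\mathbb Z$. For integral $\gamma$ this is the ascending HNN extension of $\mathbb Z^d$. Let $\chi$ be the projection to $\mathbb Z$.

Let $V_v^{<}$ and $V_v^{>}$ be the parts of $\mathbb Q_v^d$ on which the eigenvalues of $\gamma$ have absolute value less than $1$ and greater than $1$, respectively. Only the rays of $\pm\chi$ can carry focal structures, and
$$\mathcal H_\chi(G)\cong\prod_v\operatorname{Sub}_\gamma(V_v^{<})^{\mathrm{op}},\qquad\mathcal H_{-\chi}(G)\cong\prod_v\operatorname{Sub}_\gamma(V_v^{>})^{\mathrm{op}} .$$
No expansion or cyclicity hypothesis is needed.

**Example 5.2.** Let $F$ be a number field, and let $\Delta\le F^\times$ generate $F$ as a field. Let $U\le F$ be a non-zero $\Delta$-invariant subgroup, and put $G=U\rtimes\Delta$.

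Then $\mathfrak u_v=\bigoplus_{w\mid v}F_w$, and its invariant subspaces are the partial sums. So $\mathcal H_\chi(G)$ is the Boolean lattice on the set of places $w$ for which the character $-\log|\cdot|_w$ of $\Delta$ is a positive multiple of $\chi$.

For the groups $G_k$, the relevant places are the $n$ primes dividing $k$ and $\infty$. They give distinct rays, so we recover the $n+1$ incomparable focal structures of [ABR1]. For $F\rtimes F^\times$, the focal structures are in bijection with the places of $F$.

## 6. Proof of Theorem C

Recall that $A$ is a finitely generated $R$-module. We use two standard facts.

First, the dimension of a finitely generated domain is the transcendence degree of its fraction field over the prime field, plus one in characteristic zero. Finitely generated rings of dimension zero are finite.

Second, a homomorphism $\psi:Q\to\mathbb R$ that is non-negative on $Q_+=\{q:\chi(q)\ge0\}$ is a non-negative multiple of $\chi$. To see this, evaluate $\psi$ on the elements $q^{n}\alpha^{-m}$ of $Q_+$.

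A *$\chi$-seminorm* is a symmetric subadditive function $|\cdot|:A\to[0,\infty)$ such that, for some $s>0$, we have $|qa|=e^{-s\chi(q)}|a|$ for all $q\in Q$ and $a\in A$.

**Lemma 6.1.** *The Hausdorff completion $\widehat A$ for a $\chi$-seminorm is a minimal $\chi$-space on which $A$ acts by translations, with $o=0$. Every element of $\mathcal H_\chi(G)$ arises in this way. The structure is focal exactly when the seminorm is non-zero.*

*Proof.* The map $c(g)=g\alpha g^{-1}\alpha^{-1}$ satisfies $c(gh)=c(g)+g\cdot c(h)$. Also $c(\alpha)=0$, and $c(a)=(1-\alpha)a$ for $a\in A$. The operator $1-\alpha$ is invertible on $\widehat A$ by the geometric series. The required action is
$$x\mapsto g\cdot x+(1-\alpha)^{-1}c(g).$$

Conversely, let $Y$ be minimal and put $|a|=d(o,ao)$. Since $A$ is abelian and $Ao$ is dense, $d(y,ay)=|a|$ for every $y\in Y$. So $|gag^{-1}|=d(go,gao)=e^{-s\chi(g)}|a|$. By Lemma 2.4, $\mathsf H(Y)=\mathsf H(\widehat A)$. The last assertion follows from Proposition 2.2(a). ∎

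### 6.1. Part 1

Suppose $\theta$ is given. The prime $\ker\theta$ lies in the support of $A$, so $A\otimes_RF\ne0$ by Nakayama's lemma. Hence there is a non-zero $R$-linear map $b:A\to F$. Then $a\mapsto|b(a)|$ is a non-zero $\chi$-seminorm.

Conversely, given a non-zero $\chi$-seminorm, put
$$\|r\|=\sup_{|a|\ne0}|ra|/|a|\qquad(r\in R).$$
This is a finite submultiplicative seminorm with $\|q\|=e^{-s\chi(q)}$ for $q\in Q$.

A non-zero commutative Banach ring has a multiplicative seminorm that is bounded by its norm and sends $1$ to $1$ [Ber, Theorem 1.2.1]. Apply this to the completion of $R$, and call the resulting seminorm $\mu$. The bounds for $q$ and $q^{-1}$ force $\mu(q)=e^{-s\chi(q)}$. Take $F$ to be the fraction field of $R/\ker\mu$. ∎

### 6.2. Part 2

Assume $\dim R\le1$. Then $A\otimes\mathbb R$ is finite-dimensional. Let $V_\chi$ be its largest $\chi$-admissible quotient.

Let $A_+$ be the $\mathbb Z[Q_+]$-submodule generated by a finite generating set of the module $A$. Define
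$$T_\chi=\begin{cases}\varprojlim_n A/\alpha^nA_+&\text{if }\chi(Q)\text{ is discrete},\\ 0&\text{otherwise},\end{cases}\qquad\qquad \mathcal M_\chi=V_\chi\times T_\chi .$$

*The module $\mathcal M_\chi$ is locally compact and satisfies $(\dagger)$.* Since $Q$ is abelian, it preserves the decomposition $\bigoplus V[r]$ of any finite-dimensional real representation. For such representations, admissibility is therefore equivalent to $(\dagger)$. This deals with $V_\chi$.

Suppose $\chi(Q)$ is discrete. Then the image $R_+$ of $\mathbb Z[Q_+]$ in $R$ is a finitely generated ring, and $R=R_+[\alpha^{-1}]$. As $\alpha$ is not a zero divisor, it lies in no minimal prime of $R_+$. By the dimension formula, $\dim R_+\le1$, and $R_+/\alpha R_+$ is finite.

So $A_+/\alpha A_+$ is finite, and the closure $\overline{A_+}$ is a compact open subgroup of $T_\chi$. Condition $(\dagger)$ holds because $qA_+\subset\alpha^nA_+$ when $\chi(q)\ge n\chi(\alpha)$.

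*The image of $A$ is dense in $\mathcal M_\chi$.* The span of $A_+$ in $V_\chi$ is $\alpha$-stable, and $A=\bigcup_n\alpha^{-n}A_+$. So $A_+$ spans $V_\chi$ and is cocompact in it. Also $T_\chi=A+\overline{A_+}$. Hence $A$ is $r$-dense in $\mathcal M_\chi$ for some $r$, in the metric of Lemma 3.1. Being $\alpha$-stable, it is dense.

*Closed submodules give structures.* For a closed submodule $W$, the quotient $\mathcal M_\chi/W$ satisfies $(\dagger)$. By Lemma 3.1 and density, it is the completion of $A$ for a $\chi$-seminorm. Let $\mathsf H_W$ be the resulting structure.

If $W\subset W'$, then $\mathsf H_{W'}\preccurlyeq\mathsf H_W$ by Lemma 2.4. Conversely, domination gives a continuous equivariant map $\mathcal M_\chi/W\to\mathcal M_\chi/W'$. It commutes with the two quotient maps on $A$, and hence on $\mathcal M_\chi$. So $W\subset W'$.

*Every structure arises.* We first show that $(A,\alpha)$ is tame. The module $A$ has a finite filtration with factors $R/\mathfrak p$, for primes $\mathfrak p$. By Lemma 3.2(b) it suffices to treat these.

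In characteristic zero, $R/\mathfrak p$ lies in a number field, and Lemma 3.2(d) applies.

In characteristic $p$, suppose first that the image of $\alpha$ is algebraic over $\mathbb F_p$. Then it has finite order, and Lemma 3.2(a) applies. Otherwise the fraction field is finite over $\mathbb F_p(\alpha)$. Then $R/\mathfrak p$ has a finitely generated $\mathbb F_p[\alpha^{\pm1}]$-submodule with torsion quotient. The submodule is tame by Lemma 3.2(c) with $f=p$. Every element of the quotient is periodic, so Lemma 3.2(a) and (b) apply.

Now fix a $\chi$-seminorm. By tameness, $\widehat A$ is proper and satisfies $(\dagger)$. By (C), $\widehat A=V\times T$, where $V$ is a real vector space and $T$ is totally disconnected.

If $T_0$ is a compact open subgroup of $T$, every compact subset of $T$ lies in some $\alpha^{-n}T_0$. So $T$ is the union of the compact subgroups of $\widehat A$. Since $V$ is the identity component, both factors are $Q$-invariant. The representation $V$ is admissible, so $A\to V$ factors through a linear map $V_\chi\to V$.

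Suppose $T\ne0$. The bounded set $Q_+T_0$ generates a compact open $Q_+$-invariant subgroup $T_1$. The function $q\mapsto\log[T_1:qT_1]$ on $Q_+$ is minus the logarithm of the Haar modulus, so it extends to a homomorphism on $Q$. It is non-negative on $Q_+$ and positive on $\alpha$, so it is a positive multiple of $\chi$. It takes no value in $(0,\log2)$, so $\chi(Q)$ is discrete.

The image of $A_+$ in $T$ is generated as a group by a bounded set, so it is relatively compact. Therefore $A\to T$ extends continuously to $T_\chi$.

In all cases, $A\to\widehat A$ extends to a continuous module map $j:\mathcal M_\chi\to\widehat A$. Let $W=\ker j$. Let $\|\cdot\|$ be the norm on $\mathcal M_\chi/W$, and let $\lambda'$ be the factor by which $\alpha$ scales it.

On the compact annulus $\lambda'\le\|x\|\le1$, the function $|j(x)|$ is bounded above and bounded away from $0$. Scaling by powers of $\alpha$ shows that $\|\cdot\|$ and $|j(\cdot)|$ have the same bounded sets. By Lemma 2.4, the given structure is $\mathsf H_W$. ∎

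### 6.3. Part 3

Choose a quotient domain $D$ of $R$ of dimension $2$, with fraction field $F$. The image of $Q$ generates $F$.

In characteristic zero, put $D_0=\mathbb Z$, and choose $\alpha\in Q$ whose image $\vartheta$ in $F$ is transcendental. In characteristic $p$, choose algebraically independent elements $\eta,\vartheta$ in the image of $Q$. Put $D_0=\mathbb F_p[\eta]$, and let $\alpha$ map to $\vartheta$.

In both cases $F$ is finite over $\operatorname{Frac}(D_0)(\vartheta)$. So it has a discrete valuation $\nu$ that vanishes on $D_0\setminus\{0\}$ and has $\nu(\vartheta)>0$. Let $\chi$ be the character of $Q$ induced by $\nu$.

Let $D_+$ be the image of $\mathbb Z[Q_+]$ in $D$. It is a finitely generated domain of dimension $2$, and $D=D_+[\vartheta^{-1}]$.

*Infinitely many valuations induce $\chi$.* Let $\mathfrak q=\{r\in D_+:\nu(r)>0\}$. The domain $D_+/\mathfrak q$ contains $D_0$, so it is infinite. Hence there are infinitely many maximal ideals $\mathfrak m\supsetneq\mathfrak q$, and each has height $2$.

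By prime avoidance and Krull's principal ideal theorem, each such $\mathfrak m$ contains a height-one prime $\mathfrak p$ with $\vartheta\notin\mathfrak p$. A given $\mathfrak p$ arises from only finitely many $\mathfrak m$, because $D_+/(\mathfrak p,\vartheta)$ is finite. We thus obtain infinitely many distinct primes $\mathfrak p_i\subset\mathfrak m_i$.

The one-dimensional domain $D_+/\mathfrak p_i$ has a non-negative discrete valuation centred at $\mathfrak m_i$. It induces $w_i:D\to\mathbb R\cup\{\infty\}$ with
$$w_i(D_+)\ge0,\qquad 0<w_i(\vartheta)<\infty,\qquad D_+\cap w_i^{-1}(\infty)=\mathfrak p_i .$$
So $w_i$ induces a positive multiple of $\chi$ on $Q$. Rescale it so that it induces $\chi$.

*The seminorms.* As in §6.1, there is a non-zero $R$-linear map $b:A\to F$. After clearing denominators, $b(A)\subset D$. Choose $a_0\in A$ with $0\ne b(a_0)\in D_+$, and discard the finitely many $\mathfrak p_i$ that contain $b(a_0)$.

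Multiplying $a_0$ by an element of $\mathfrak p_1\cdots\mathfrak p_{i-1}\setminus\mathfrak p_i$ gives $a_i\in A$ such that
$$w_j(b(a_i))=\infty\ \ (j<i),\qquad c_i:=w_i(b(a_i))<\infty,\qquad w_j(b(a_i))\ge0\ \ (j>i).$$
Choose numbers $m_j\ge j$ inductively so that $m_j-j\ge m_i+c_i$ for all $i<j$. For $x\in\prod_j\{0,\dots,j\}$ define
$$|a|_x=\sup_j\,\exp\big(x_j-m_j-w_j(b(a))\big).$$
This is finite, since $b(a)\in\vartheta^{-n}D_+$ for some $n$. It is a non-zero $\chi$-seminorm with $s=1$. By the choice of the $m_j$,
$$|a_i|_x=e^{x_i-m_i-c_i}.\tag{3}$$

Let $\mathsf H_x$ be the associated focal structure. By Lemma 2.4 and scaling by $\alpha$, we have $\mathsf H_x\preccurlyeq\mathsf H_y$ exactly when $|\cdot|_x\le C|\cdot|_y$ for some $C$. By the definition and (3), this holds exactly when $\sup_i(x_i-y_i)<\infty$.

*Consequences.* For $I\subset\mathbb N$, put $x_i=i$ for $i\in I$ and $x_i=0$ otherwise. This embeds $\mathcal P(\mathbb N)/\mathrm{Fin}$.

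By (1) and (2), the structure $\mathsf H_x$ is represented by the generating set
$$S_x=\{g:\ |\chi(g)|\le\chi(\alpha),\ |c(g)|_x\le2\}.$$
The map $x\mapsto S_x\in2^G$ is Borel.

Let $f$ be a Borel invariant of focal structures with values in a Polish space. Then $f(S_x)$ is unchanged when finitely many coordinates of $x$ are changed. By Kolmogorov's zero–one law, it is almost surely constant for the product of the uniform measures. But each class $\{y:\sup_i|x_i-y_i|<\infty\}$ has measure zero. So $f$ is not a complete invariant. ∎
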